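\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short solution of the spectral even cycle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S_{n,k}$ be the join of $K_k$ with $n-k$ isolated vertices, and let $S_{n,k}^+$ be $S_{n,k}$ with one extra edge. Cioab\u{a}, Desai and Tait proved Nikiforov's conjecture that, for $k\geq 2$ and large $n$, these are the unique graphs of maximum spectral radius among $\{C_{2k+1},C_{2k+2}\}$-free and $C_{2k+2}$-free graphs, respectively. We give a short proof of both statements. One count of walks of length two shows that the $k$ vertices of largest Perron weight have almost all vertices as common neighbors, and one application of the Cauchy--Schwarz inequality removes the exceptions.
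\end{abstract}

\section{Introduction}

A graph is $F$-free if it has no subgraph isomorphic to $F$, and the Tur\'an number $\mathrm{ex}(n,F)$ is the largest size of an $F$-free graph of order $n$. Its asymptotics are known when $F$ is not bipartite, while the bipartite case, and that of even cycles in particular, has proved much harder (see \cite{FS}).

The spectral version of the problem asks instead for the largest spectral radius $\lambda(G)$ of the adjacency matrix. We write $\mathrm{SPEX}(n,F)$ for the set of $F$-free graphs of order $n$ that maximize $\lambda$, and likewise for a family of forbidden graphs. Put $S_{n,k}=K_k\vee\overline{K}_{n-k}$ and $S_{n,k}^+=K_k\vee(K_2\cup\overline{K}_{n-k-2})$. In 2010, Nikiforov \cite[Conjecture 15]{N10} predicted the answer for even cycles.

\begin{conjecture}\label{conj}
Fix $k\geq 2$. The following hold for every graph $G$ of large enough order $n$.\\
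(a) If $G$ is $\{C_{2k+1},C_{2k+2}\}$-free and $\lambda(G)\geq\lambda(S_{n,k})$, then $G\cong S_{n,k}$.\\
(b) If $G$ is $C_{2k+2}$-free and $\lambda(G)\geq\lambda(S_{n,k}^+)$, then $G\cong S_{n,k}^+$.
\end{conjecture}

Zhai and Lin \cite{ZL} proved (b) for $k=2$. Cioab\u{a}, Desai and Tait \cite{CDT} proved the whole conjecture in the form of the next two theorems, and the purpose of this paper is to give a simpler proof of them.

\begin{theorem}\label{thm even}
For each $k\geq 2$ and all large enough $n$, we have $\mathrm{SPEX}(n,C_{2k+2})=\{S_{n,k}^+\}$.
\end{theorem}

\begin{theorem}\label{thm both}
For each $k\geq 2$ and all large enough $n$, we have $\mathrm{SPEX}(n,\{C_{2k+1},C_{2k+2}\})=\{S_{n,k}\}$.
\end{theorem}

The proof in \cite{CDT} sorts the vertices by three thresholds on their Perron weights, improves the estimates for the heavy vertices in several rounds, and ends by rewiring an extremal graph. The general theorem of Byrne, Desai and Tait \cite{BDT} assumes a linear Tur\'an number and so does not apply here. More recently, Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} showed that for large $k$ Theorem \ref{thm even} already holds when $n\geq Ck$, and extended it to the matrices $A_\alpha$. They use a sharp weighted path lemma, derived from a theorem of Voss and Zuluaga, together with a hierarchy of small constants and switching arguments. We do not recover their linear range.

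Our proof has two steps, and it needs no weight thresholds and no modification of the graph. Let $L$ consist of the $k$ vertices of largest weight in a Perron vector $\mathbf{x}$, scaled so that $L$ has total weight $1$. We first show that every vertex $u$ satisfies
\[
\lambda^2x_u\leq d(u)+o(n).
\]
Summing over $L$ shows at once that $L$ has $n-o(n)$ common neighbors. We then sum the eigenvalue equations over $L$ and find that a single missing edge between $L$ and its complement forces $\lambda<\lambda(S_{n,k})$. Beyond linear algebra, the only result we quote is the Bondy--Simonovits theorem, a version of which is also used in both \cite{CDT} and \cite{KLSWZ}.

Several ingredients come from earlier work. Bounding the rows of $A^2$ through paths with both ends in a neighborhood is due to Nikiforov \cite{N09,N10}. Lemma \ref{walks} is a weak form of the incidence estimate in \cite[Section 2.2]{KLSWZ}; its worse constant allows a greedy proof. Integrating such an estimate over level sets, and bounding $\|\mathbf{x}\|_1$ by the even cycle theorem, also appear in \cite{KLSWZ}. The partition into $L$, $R$ and $E$, Lemma \ref{sparse}, and the idea that the exceptional vertices span a graph of small spectral radius are from \cite{CDT}. Zhang \cite{Z} eliminates the vertices outside a fixed set from the eigenvalue equations by a series of walks, which is related to our second step. The simplification comes from keeping the sum of the $k$ largest weights in Lemma \ref{weighted}, and from the direct comparison with $\lambda(S_{n,k})$ in Lemma \ref{empty}.

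\section{Organization and notation}

Throughout, $k\geq 2$ is fixed, and asymptotic notation refers to $n\to\infty$ with constants depending only on $k$. For a graph $G$ with vertex set $V$ and adjacency matrix $A$, we write $N(u)$ and $d(u)$ for the neighborhood and degree of $u$, and $d_X(u)=|N(u)\cap X|$. The number of edges inside $X$ is $e(X)$, and the number between disjoint sets $X$ and $Y$ is $e(X,Y)$.

From the Perron--Frobenius theorem we use that $\lambda(G)$ has a non-negative eigenvector, that the spectral radius of a non-negative matrix is at most its largest row sum, and that a proper subgraph of a connected graph has strictly smaller spectral radius.

Section \ref{sec lemmas} contains the bounds on walks, Section \ref{sec structure} carries out the two steps, and Section \ref{sec proofs} deduces the theorems.

\section{Lemmas from extremal and spectral graph theory}\label{sec lemmas}

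\begin{lemma}[Bondy--Simonovits \cite{BS}]\label{BS}
We have $\mathrm{ex}(n,C_{2k+2})\leq 100(k+1)n^{1+1/(k+1)}$. In particular, $\mathrm{ex}(n,C_{2k+2})=O(n^{4/3})$ for $k\geq 2$.
\end{lemma}

\begin{lemma}\label{walks}
Let $G$ be $C_{2k+2}$-free. For every $u\in V$ and $T\subseteq V$,
\[
\sum_{w\in T}(A^2)_{uw}\leq k\,d(u)+5k|T|.
\]
In particular, $\lambda(G)^2\leq 6k|V|$.
\end{lemma}

\begin{proof}
We first show that any disjoint sets $X\subseteq N(u)$ and $Y\subseteq V\setminus\{u\}$ satisfy
\begin{equation}\label{bip}
e(X,Y)\leq (k-1)|X|+k|Y|.
\end{equation}
In a counterexample with $|X|+|Y|$ minimal, both sets are non-empty, each vertex of $X$ has at least $k$ neighbors in $Y$, and each vertex of $Y$ has at least $k+1$ neighbors in $X$. So we can greedily build a path $a_0b_1a_1\cdots b_ka_k$ with $a_i\in X$ and $b_i\in Y$. Together with $u$ it forms a $C_{2k+2}$, a contradiction.

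The sum in the lemma counts the walks $uvw$ with $w\in T$. Let $T'=T\setminus\{u\}$. At most $d(u)$ of these walks have $w=u$. By \eqref{bip}, at most $(k-1)d(u)+k|T|$ have $v\notin T'$ and $w\in T'$. To count those with $v,w\in T'$, split $T'$ uniformly at random into $P$ and $Q$. Each such walk has $v\in P$ and $w\in Q$ with probability $1/4$, while $e(N(u)\cap P,Q)\leq k|T|$ always holds by \eqref{bip}. So there are at most $4k|T|$ of them, and adding the three counts gives the bound. Taking $T=V$ shows that each row sum of $A^2$ is at most $6k|V|$.
\end{proof}

\begin{lemma}\label{weighted}
Let $G$ be $C_{2k+2}$-free, let $\mathbf{x}$ be a non-negative vector indexed by $V$, and let $L$ be a set of $k$ vertices carrying its $k$ largest entries. For every $u\in V$,
\[
(A^2\mathbf{x})_u\leq d(u)\sum_{w\in L}x_w+5k\|\mathbf{x}\|_1.
\]
\end{lemma}

\begin{proof}
For $t\geq 0$, let $T_t=\{w: x_w>t\}$. We claim that
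\[
\sum_{w\in T_t}(A^2)_{uw}\leq d(u)\,|T_t\cap L|+5k|T_t|.
\]
By the choice of $L$, either $T_t\subseteq L$ or $L\subseteq T_t$. In the first case the claim holds because $(A^2)_{uw}\leq d(u)$, and in the second it is Lemma \ref{walks}. Now integrate over $t\geq 0$, noting that $w\in T_t$ precisely for $t$ in an interval of length $x_w$.
\end{proof}

\section{Structural results for graphs of large spectral radius}\label{sec structure}

In this section $n$ is large, and $G$ is any $C_{2k+2}$-free graph of order $n$ with $\lambda:=\lambda(G)\geq\lambda(S_{n,k})$. The number $\lambda(S_{n,k})$ is the positive solution of $t=k-1+k(n-k)/t$, with an eigenvector equal to $1$ on the clique and $k/t$ elsewhere. Hence
\begin{equation}\label{lower}
\lambda\geq k-1+\frac{k(n-k)}{\lambda},\qquad\text{and in particular}\qquad \lambda^2\geq k(n-k).
\end{equation}
Let $\mathbf{x}$ be a non-negative eigenvector for $\lambda$, let $L$ be a set of $k$ vertices carrying its $k$ largest entries, and scale $\mathbf{x}$ so that
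\[
\sum_{u\in L}x_u=1.
\]
Let $R$ be the set of vertices adjacent to all of $L$, and let $E=V\setminus(L\cup R)$.

\begin{lemma}\label{small}
We have $|E|=O(n^{5/6})$.
\end{lemma}

\begin{proof}
All entries of $\mathbf{x}$ are at most $1$, so $\lambda\|\mathbf{x}\|_1=\sum_v d(v)x_v\leq 2e(V)$. By Lemma \ref{BS} and \eqref{lower}, this gives $\|\mathbf{x}\|_1=O(n^{5/6})$. Lemma \ref{weighted} says that $\lambda^2x_u\leq d(u)+5k\|\mathbf{x}\|_1$. Summing over $u\in L$, and using that each vertex of $E$ has a non-neighbor in $L$, we get
\[
k(n-k)\leq\lambda^2\leq\sum_{u\in L}d(u)+5k^2\|\mathbf{x}\|_1\leq kn-|E|+5k^2\|\mathbf{x}\|_1.
\]
Thus $|E|\leq k^2+5k^2\|\mathbf{x}\|_1=O(n^{5/6})$.
\end{proof}

\begin{lemma}\label{sparse}
Each vertex outside $L$ has at most one neighbor in $R$, and $e(R)\leq 1$. If $e(R)=1$, then $G$ contains $C_{2k+1}$.
\end{lemma}

\begin{proof}
Any $k$ disjoint paths in $G-L$ with their ends in $R$ can be linked into a cycle by the $k$ vertices of $L$. Single vertices of $R$ may serve as paths, and $|R|\geq k+2$ by Lemma \ref{small}. So a path $rvr'$ with $r,r'\in R$ and $v\notin L$ would give a $C_{2k+2}$, and so would two disjoint edges in $R$. One edge in $R$ gives a $C_{2k+1}$.
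\end{proof}

\begin{lemma}\label{empty}
We have $E=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $E\neq\emptyset$, and let $F=\{v\notin L: N(v)\neq L\}$. This set consists of $E$ and the vertices of $R$ that have a neighbor in $E\cup R$. By Lemma \ref{sparse},
\[
|F|\leq 2|E|+2\leq 4|E|.
\]
Let $B$ be the adjacency matrix of $G[F]$, and let $\mu$ be its spectral radius. By Lemmas \ref{walks} and \ref{small}, $\mu^2\leq 6k|F|=o(n)$, so $\mu=o(\lambda)$.

Let $\mathbf{y}$ be the restriction of $\mathbf{x}$ to $F$. All neighbors of a vertex of $F$ lie in $F\cup L$, so $\lambda\mathbf{y}=B\mathbf{y}+\mathbf{b}$, where $b_v=\sum_{u\in N(v)\cap L}x_u\in[0,1]$. Therefore $\lambda\|\mathbf{y}\|_2\leq\mu\|\mathbf{y}\|_2+\sqrt{|F|}$, that is,
\[
\|\mathbf{y}\|_2\leq\frac{\sqrt{|F|}}{\lambda-\mu}.
\]
Since $d_L(v)^2\leq (k-1)^2\leq k^2-k$ for $v\in E$, we also have
\[
\sum_{v\in F}d_L(v)^2\leq k^2|F|-k|E|\leq\Bigl(1-\frac{1}{4k}\Bigr)k^2|F|.
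\]
By the Cauchy--Schwarz inequality and $\mu=o(\lambda)$,
\begin{equation}\label{CS}
\sum_{v\in F}d_L(v)x_v\leq\sqrt{1-\frac{1}{4k}}\cdot\frac{k|F|}{\lambda-\mu}<\frac{k|F|}{\lambda}.
\end{equation}
Each vertex $v\notin L\cup F$ has $N(v)=L$, so $x_v=1/\lambda$ and $d_L(v)x_v=k/\lambda$. Each vertex $v\in L$ has $d_L(v)\leq k-1$. Summing the eigenvalue equations over $L$ now gives
\[
\lambda=\sum_{u\in L}\lambda x_u=\sum_{v\in V}d_L(v)x_v<k-1+\frac{k(n-k)}{\lambda},
\]
which contradicts \eqref{lower}.
\end{proof}

\section{Proofs of Theorems \ref{thm even} and \ref{thm both}}\label{sec proofs}

Removing the $k$ clique vertices from a cycle of $S_{n,k}^+$ leaves at most $k$ paths, all of them single vertices except possibly for the extra edge. So $S_{n,k}^+$ has no cycle longer than $2k+1$, and $S_{n,k}$ has none longer than $2k$.

\medskip
\noindent{\bfseries Proof of Theorem \ref{thm even}.}
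Let $G\in\mathrm{SPEX}(n,C_{2k+2})$. Then $\lambda(G)\geq\lambda(S_{n,k}^+)\geq\lambda(S_{n,k})$, so Section \ref{sec structure} applies. By Lemmas \ref{sparse} and \ref{empty}, $V=L\cup R$ with $|L|=k$ and $e(R)\leq 1$. Thus $G$ is a subgraph of the connected graph $S_{n,k}^+$. It is not a proper subgraph, because $\lambda(G)\geq\lambda(S_{n,k}^+)$.
\qed

\medskip
\noindent{\bfseries Proof of Theorem \ref{thm both}.}
Let $G\in\mathrm{SPEX}(n,\{C_{2k+1},C_{2k+2}\})$. Then $\lambda(G)\geq\lambda(S_{n,k})$, and Lemmas \ref{sparse} and \ref{empty} give $V=L\cup R$ with $e(R)=0$. Thus $G$ is a subgraph of $S_{n,k}$, and again it is not a proper one.
\qed

\begin{remark}
The proof works for $n\geq Ck^9$, where $C$ is an absolute constant. Indeed, we need only $|R|\geq k+2$ and, for \eqref{CS}, $\mu\leq\lambda/(8k)$. Both hold if $n\geq 4k$ and $|E|\leq (n-k)/(1536k^2)$. With the explicit bound of Lemma \ref{BS}, the proof of Lemma \ref{small} gives $|E|\leq C'k^{5/2}n^{1/2+1/(k+1)}$ for an absolute constant $C'$. This is small enough when $n\geq Ck^9$, because $k^{1/(k+1)}<2$.
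\end{remark}

\end{document}
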